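\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\fka}{\mathfrak{a}}
\newcommand{\fkl}{\mathfrak{l}}
\newcommand{\fkp}{\mathfrak{p}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\ov}{\overline}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

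\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Richelot isogenies over prime fields]{Richelot isogeny graphs over prime fields: the case of Frobenius $\sqrt{-p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p\geq 5$, we determine the graph of $\BF_p$-rational Richelot isogenies between principally polarized abelian surfaces with Weil polynomial $(T^2+p)^2$. We count its connected components and those of its subgraph of Jacobians. We then answer a question of Dang: isogenies of odd degree connect the components of the graph of Jacobians if and only if $p=11$, or $p\equiv 7\bmod 8$ and $p>7$. The components in all higher dimensions are also counted.
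\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s:intro}

Over an algebraically closed field of characteristic $p$, isogeny graphs of superspecial abelian varieties are connected. The basic example is the graph of $2$-isogenies between supersingular elliptic curves. For principally polarized abelian varieties of any dimension, see Jordan and Zaytman \cite{JZ}. In dimension two, the $(2,2)$-isogenies are the Richelot isogenies, and they can be computed on equations of curves of genus two. For this reason the subgraph formed by the Jacobians is the one used in cryptography \cite{CDS}. Florit and Smith \cite{FS} proved that it is also connected.

The situation changes if the varieties and the isogenies have to be defined over the prime field $\BF_p$. For elliptic curves, Delfs and Galbraith \cite{DG} described the resulting graph completely. Its components are indexed by the class group of $\BQ(\sqrt{-p})$ modulo the primes above $2$. The purpose of this paper is to give the corresponding description for abelian surfaces whose Frobenius has square $-p$. The graph turns out to have two parts. The first is built from the two elliptic graphs just mentioned, and its components are again indexed by a class group. The second has no analog for elliptic curves. It is present unless $p\equiv 7\bmod 8$, its components have at most six vertices, and no isogeny respecting the polarizations up to a scalar leads out of it.

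Let us formulate the problem. Denote by $\CG$ the graph of principally polarized abelian surfaces over $\BF_p$ with Weil polynomial $(T^2+p)^2$, joined by the Richelot isogenies defined over $\BF_p$. Denote by $\CG^\Jac$ the induced subgraph on the Jacobians. Dang \cite{D} determined the number of rational Richelot kernels on these Jacobians and the masses of the various types of vertices. He computed the graph for $7\leq p\leq 173$, found it far from connected, and proposed a conjectural count of components \cite[Conj.~6.2]{D}. In the questions at the end of his paper, he notes that this count suggests a description of the components by a class group and the primes above $2$. He then asks whether the rational $(\ell,\ell)$-isogenies for odd $\ell$ connect the components, as they do for elliptic curves.

Let $h$ be the class number of $\BQ(\sqrt{-p})$, and let $h'$ be the order of its class group modulo the primes above $2$. Let $t$ be the number of isomorphism classes of Eichler orders of level $p$ in the quaternion algebra ramified at $2$ and $\infty$; a closed formula is recalled in \eqref{eq:t}. We will prove in Theorem \ref{th:jac} that
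\begin{equation}\label{eq:main}
\#\pi_0(\CG^\Jac)=
\begin{cases}
h'(1+t), & p\equiv 1\bmod 4,\\[2pt]
h'\bigl(1+t-\frac{h+1}{2}\bigr), & p\equiv 3\bmod 8,\ p>3,\\[2pt]
h'+\frac{3h+1}{2}, & p\equiv 7\bmod 8,\ p>7,
\end{cases}
\end{equation}
and that there are two components when $p=7$. Theorem \ref{th:question} answers Dang's question: the answer is affirmative exactly when $p=11$, or $p\equiv7\bmod 8$ and $p>7$. Formula \eqref{eq:main} is derived independently of the conjectural count, and we have not compared it with the formulas or the tables of \cite[\S6]{D}. The other Weil polynomials listed in \cite{D} are not treated here.

We work with Hermitian lattices over $\BZ[\sqrt{-p}]$, following Serre \cite{LS} and Jordan et al.\ \cite{JKPRST}; this is recalled in \S\ref{s:lat}. For recent work on these lattices see Lin, Xue and Yu \cite{LXY}. Robert \cite{R} studied their action on abelian varieties, including Weil restrictions and the graph of rational isogenies in dimension two. The use of strong approximation to find the components of a graph of neighboring lattices goes back to Kneser; see \cite{Sh,Sc} for the Hermitian case. That method suffices in dimension at least three, or once an odd degree is allowed (Theorem \ref{th:general}). It does not suffice for $\CG$, since the unitary group can be compact at $2$, and it does not tell us what happens when the non-Jacobians are removed. Our main tool is instead a description of all the relevant $2$-adic lattices. In \S\ref{s:iso} it shows that the first part of $\CG$ is the product of the two elliptic graphs, with every square completed to a complete bipartite graph $K_{3,3}$. The second part is described in \S\ref{s:aniso}. In \S\ref{s:jac} we locate the products of elliptic curves and the Weil restrictions in these descriptions, and in \S\ref{s:other} we turn to other degrees and dimensions.

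\section{Abelian varieties and Hermitian lattices}\label{s:lat}

In this section we translate the problem into one about lattices. Throughout the paper $p\geq5$ is a prime, and
$$
K=\BQ(\pi),\qquad R=\BZ[\pi],\qquad \pi^2=-p.
$$
Let $O_K$ be the ring of integers of $K$, with class group $\Cl$ of order $h$. We have $R=O_K$ if $p\equiv1\bmod4$, and $[O_K:R]=2$ otherwise. By genus theory, $[\Cl:\Cl^2]=2$ in the first case and $h$ is odd in the second. We put $h'=\#\Pic R[1/2]$. A prime as a subscript on a ring or a module denotes completion.

\subsection{The graphs}
Let $\CA_g$ be the set of isomorphism classes of principally polarized abelian varieties $(A,\lambda)$ of dimension $g$ over $\BF_p$ whose Frobenius has square $-p$. For a prime $\ell\neq p$, an {\em $\ell$-isogeny} is a homomorphism $\varphi:A'\to A$ over $\BF_p$ such that $\varphi^\vee\lambda\varphi=\ell\lambda'$. Equivalently, it is the quotient by a rational maximal isotropic subgroup of $A'[\ell]$. Its adjoint is an $\ell$-isogeny in the other direction.

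The letter $S$ always denotes a finite set of primes with $2\in S$ and $p\notin S$. Let $\CG_{g,S}$ be the graph on $\CA_g$ in which two vertices are adjacent if there is an $\ell$-isogeny between them for some $\ell\in S$. We ignore the multiplicities of its edges. The graph of the introduction is $\CG=\CG_{2,\{2\}}$.

Fix an elliptic curve $E_0$ over $\BF_p$ with Frobenius $\pi$ and $\End(E_0)=R$, cf.\ \cite{W}. By Tate's theorem, the varieties in $\CA_g$ are isogenous to $E_0^g$. By \cite[Thm.~1.1]{JKPRST} and duality, the functor
$$
A\longmapsto L=\Hom(E_0,A)
$$
is an equivalence from the abelian varieties over $\BF_p$ isogenous to a power of $E_0$ to the finitely generated torsion-free right $R$-modules. A polarization gives a positive definite Hermitian form
$$
(x,y)=x^\vee\lambda y\in R,\qquad x,y\in L,
$$
and every such form arises in this way. Since $\Hom(E_0,A^\vee)\simeq\Hom(A,E_0)\simeq\Hom_R(L,R)$, the polarization is principal if and only if the form is perfect. Thus $\CA_g$ is the set of isometry classes of positive definite unimodular Hermitian $R$-lattices of rank $g$; see also \cite{LS,R}. These lattices need not be projective.

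\subsection{Neighbors}
Let $V$ be a positive definite Hermitian space over $K$. Define $\psi(x,y)\in\BQ$ to be the coefficient of $\pi$ in $(x,y)\in\BQ\oplus\BQ\pi$. The form $\psi$ is alternating, and
\begin{equation}\label{eq:psi}
\psi(x,x\pi)=(x,x).
\end{equation}
For an $R$-lattice $L$, the dual $L^\vee=\{y\mid (L,y)\subset R\}$ is also the dual with respect to $\psi$.

We say that an $R_\ell$-lattice $L\subset V_\ell$ has {\em level} $n$ if $L^\vee=\ell^{-n}L$. We call a local or global lattice {\em modular} if it has a level at every prime under consideration. A modular $R$-lattice becomes unimodular when the form is multiplied by a suitable positive rational number. So $\CA_g$ is the set of modular lattices of rank $g$ up to similitude.

Two lattices $L'\subset L$ in $V_\ell$ of levels $n+1$ and $n$ are called {\em neighbors}. For a given $L$, such $L'$ correspond to the $\pi$-stable Lagrangian subspaces of $L/\ell L$ for the form $\ell^{-n}\psi$. The neighbors containing $L$ are the lattices $\ell^{-1}L'$. The $\ell$-isogenies with a given target are obtained by replacing its lattice at $\ell$ by a neighbor contained in it. If $g$ is odd and $\ell$ is odd and inert in $K$, there are no neighbors, since a $\pi$-stable subspace is a vector space over $\BF_{\ell^2}$. For odd $g$ we may therefore remove such primes from $S$, and we will do so.

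\begin{lemma}\label{lem:chain}
Let $\ell\neq p$. Assume that $\ell=2$, or that $\ell$ splits in $K$, or that $g$ is even. Then any two modular lattices in $V_\ell$ are joined by a chain of neighbors.
\end{lemma}

\begin{proof}
Let $L$ be modular. We first show that a maximal $\pi$-stable isotropic subspace $W$ of $L/\ell L$ is Lagrangian. Suppose that $W^\perp/W\neq0$. If $\ell=2$ or $\ell$ splits, then $\pi$ has an eigenvector in $W^\perp/W$, and it spans an isotropic line. Otherwise $W^\perp/W$ is a Hermitian space of even dimension over $\BF_{\ell^2}$, so it contains an isotropic $\BF_{\ell^2}$-line. Both cases contradict maximality.

Now let $M\subset L$ be modular, and let $n\geq 0$ be the difference of the levels. If $n=0$, then $M=L$. If $n>0$, the image of $M$ in $L/\ell L$ is $\pi$-stable and isotropic. Hence there is a neighbor $L'$ with $M\subset L'\subset L$, and $M$ is joined to $L$ by induction on $n$. In general, $\ell^kM$ is contained in both $L$ and $M$ for large $k$.
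\end{proof}

\begin{proposition}\label{p:comp}
Two modular lattices $L\subset V$ and $L'\subset V'$ lie in the same component of $\CG_{g,S}$ if and only if some similitude $V\to V'$ maps $L[1/S]$ onto $L'[1/S]$.
\end{proposition}

\begin{proof}
The condition is clearly necessary. If it holds, we may assume that $V=V'$ and that the lattices differ only at primes of $S$. We then apply Lemma \ref{lem:chain} at one prime after another.
\end{proof}

We also record the $2$-adic lattices of rank one.

\begin{lemma}\label{lem:line}
A Hermitian line over $K_2$ contains lattices of every level $n$. If $p\equiv1\bmod4$, there is exactly one. If $p\equiv3\bmod8$, there are three when $n$ has the parity of the valuations of the non-zero values $(x,x)$, and one otherwise.
\end{lemma}

\begin{proof}
The lattices are the $xR_2$, of level $v_2((x,x))$, and, if $p\equiv3\bmod4$, also the $xO_{K,2}$, of level $v_2((x,x))-1$. When $2$ is inert, we have $[O_{K,2}^\times:R_2^\times]=3$.
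\end{proof}

\subsection{Binary lattices away from $2$}\label{ss:binary}
Let $g=2$. We use the classical relation between binary Hermitian spaces and quaternion algebras. Let $B$ be a definite quaternion algebra over $\BQ$ containing $K$. View $V=B$ as a right $K$-vector space with the Hermitian form determined by
$$
(x,x)=2\Nrd(x).
$$
Then $\psi(x,y)=\Trd(\ov xy\pi^{-1})$. The space with diagonal form $\langle1,d\rangle$ is similar to the space attached to $B=(-p,-d)_\BQ$. So the similarity classes of positive definite binary spaces correspond to the isomorphism classes of such algebras.

We have $\End_K(V)=B\otimes K$, where $b\otimes a$ acts by $x\mapsto bxa$ and has adjoint $\ov b\otimes\ov a$. The similitudes of $V$ are the maps
\begin{equation}\label{eq:sim}
x\longmapsto bxa,\qquad b\in B^\times,\ a\in K^\times.
\end{equation}
Indeed, by Hilbert's Theorem 90, a similitude can be multiplied by an element of $K^\times$ so that its determinant equals its multiplier. Its adjoint is then its adjugate, which means that it lies in $B$. The same holds over each $\BQ_\ell$.

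If $V$ contains a modular lattice, then $B$ splits at all primes not dividing $2p$. Hence $B$ has discriminant $p$ or $2$. We call the corresponding vertices of $\CG$ {\em isotropic} and {\em anisotropic} respectively, after the behavior of $V_2$. This type is preserved by $\ell$-isogenies for all $\ell$. There are no anisotropic vertices if $p\equiv7\bmod8$, because $2$ then splits in $K$.

We fix an order $\CO\supset R$ of $B$. In the isotropic case we take the maximal order $\End(E_{0,\BF_{p^2}})$, so that $\CO\cap K=R$. In the anisotropic case we take an Eichler order of level $p$. It exists, since $\CO_p$ can be taken to be the stabilizer of the chain of $R_p$-lattices in $\BQ_p^2$. In both cases $\CO\pi=\pi\CO$ is the two-sided ideal of norm $p$, and it is the different of $\CO$ at odd primes. Thus $\CO_\ell$ has level zero for all odd $\ell$. Ideals of $\CO$ will always be fractional and locally principal.

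Let $\ell$ be a prime with $\CO_\ell\simeq {\rm M}_2(\BZ_\ell)$. This ring is the tensor product of its modules of columns and of rows. The module of rows is an $R_\ell$-lattice with multiplier ring $R_\ell$, so it is free of rank one. We obtain
\begin{equation}\label{eq:tensor}
V_\ell=\BQ_\ell^2\otimes_{\BQ_\ell} K_\ell,\qquad \CO_\ell=\BZ_\ell^2\otimes_{\BZ_\ell} R_\ell,
\end{equation}
with $B$ acting on the first factor and $K$ on the second. The right ideals of $\CO_\ell$ are the $M\otimes R_\ell$, for lattices $M\subset\BQ_\ell^2$.

\begin{lemma}\label{lem:odd}
The modular $R[1/2]$-lattices in $V$ are the products $IN$ of a right ideal $I$ of $\CO[1/2]$ and a fractional ideal $N$ of $R[1/2]$. The product determines the pair up to $(I,N)\mapsto(Ic,c^{-1}N)$ with $c\in\BQ^\times\pi^\BZ$.
\end{lemma}

\begin{proof}
For odd $\ell$, a unimodular Hermitian $R_\ell$-lattice has an orthogonal basis, and any two in the same space are isometric \cite{J}. Left multiplication by $B_\ell^\times$ gives similitudes with arbitrary multiplier. By \eqref{eq:sim}, the modular lattices in $V_\ell$ are therefore the $b\CO_\ell a$. This proves the first assertion. For $\ell\neq p$, the lattice $M\otimes N_\ell$ in \eqref{eq:tensor} determines its factors up to a scalar. At $p$, the ideal $N_p$ is generated by a power of $\pi$. The second assertion follows.
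\end{proof}

\section{The Richelot graph: the isotropic case}\label{s:iso}

In this section $B$ has discriminant $p$. We express the isotropic part of $\CG$ in terms of two graphs of elliptic curves.

\subsection{The elliptic graphs}\label{ss:ell}
Let $\CX$ be the following graph. Its vertices are the right ideals $I$ of $\CO$, and its edges are the chains $\cdots\supsetneq I\supsetneq I'\supsetneq2I\supsetneq2I'\supsetneq\cdots$ of right ideals. Both are taken modulo $B^\times$ on the left and $\pi^\BZ$ on the right. The left order of $I$ determines $I$ up to $\BQ^\times\pi^\BZ$. Hence the vertices are the conjugacy classes of maximal orders of $B$, and the edges are the conjugacy classes of Eichler orders of level $2$. By Deuring's correspondence, $\CX$ is the supersingular $2$-isogeny graph modulo Galois conjugation. It is connected by strong approximation \cite[Ch.~28,~42]{V}.

Let $\CV$ be the graph whose vertices are the fractional $R$-ideals $N$, invertible or not, and whose edges are the chains $\cdots\supsetneq N\supsetneq N'\supsetneq2N\supsetneq2N'\supsetneq\cdots$ of such ideals, both modulo $K^\times$. This is the graph of Delfs and Galbraith \cite{DG}. Call $N$ {\em upper} if $\pi$ acts trivially on $N/2N$, and {\em lower} otherwise. Let $\fkp$ be a prime of $O_K$ above $2$. The graph $\CV$ has $h'$ components, of the following shapes.
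\begin{itemize}
\item If $p\equiv1\bmod4$, a component consists of two distinct lower vertices $N$ and $N\fkp$.
\item If $p\equiv3\bmod8$, it consists of one upper vertex joined to three distinct lower vertices.
\item If $p\equiv7\bmod8$, it consists of a cycle of $\ord[\fkp]$ upper vertices, each joined to one lower vertex. We have $\ord[\fkp]>1$ unless $p=7$. In all there are $h$ edges with two upper ends.
\end{itemize}
In every case a lower vertex lies on a single edge, and $R$ is lower.

\subsection{The lattices at $2$}
We use \eqref{eq:tensor} for $\ell=2$. The reduced norm is the determinant, so
$$
\Nrd(m\otimes1+m'\otimes\pi)=\omega(m,m')
$$
for a perfect alternating form $\omega$ on $\BZ_2^2$. It follows that
$$
\psi(m\otimes a,m'\otimes a')=-p^{-1}\omega(m,m')\cdot\tfrac12\Tr(\ov aa').
$$
For the form $\frac12\Tr(\ov aa')$, the dual of an $R_2$-lattice $N\subset K_2$ with generalized index $[R_2:N]=2^n$ is $2^{-n}N$. It suffices to check this for $R_2$ and $O_{K,2}$, since every lattice is a multiple of one of them. If $\omega(M,M)=2^m\BZ_2$, then $M\otimes N$ therefore has level $m+n$. We call such lattices {\em pure}.

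Let $M'\subset M$ be a sublattice of index two, and let $N'\subset N$ be an $R_2$-sublattice of index two. Choose bases with
\begin{equation}\label{eq:bases}
M=\langle m_1,m_2\rangle,\quad M'=\langle m_1,2m_2\rangle,\quad N=\langle n_1,n_2\rangle,\quad N'=\langle n_1,2n_2\rangle.
\end{equation}
The lattices $M'\otimes N$ and $M\otimes N'$ have the same level. The quotient of their sum by their intersection is a symplectic plane over $\BF_2$. The operator $\pi$ preserves two of the three lines of this plane, and hence also the third. The third line thus defines another modular lattice of the same level. We denote it by $\Delta(M,M';N,N')$ and call it {\em diagonal}. It has the $\BZ_2$-basis
\begin{equation}\label{eq:e}
e_1=m_1\otimes n_1,\quad e_2=m_1\otimes n_2+m_2\otimes n_1,\quad e_3=2m_1\otimes n_2,\quad e_4=2m_2\otimes n_2.
\end{equation}

\begin{proposition}\label{p:local}
Every modular lattice in $V_2$ is either pure or diagonal, and none is both. The neighbors contained in $M\otimes N$ are the lattices
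$$
M'\otimes N,\qquad M\otimes N',\qquad \Delta(M,M';N,N'),
$$
for all $M',N'$ as above. The neighbors contained in $\Delta(M,M';N,N')$ are
$$
2M\otimes N,\qquad M'\otimes N',\qquad \Delta(M',2M;N,N').
$$
\end{proposition}

\begin{proof}
Put $\Lambda=M\otimes N$ and let $n$ be its level. The lattices in the first list have level $n+1$, so they are neighbors of $\Lambda$. They are distinct, because the image of $\Delta(M,M';N,N')$ in $\Lambda/2\Lambda$ contains exactly one tensor of rank one, namely $e_1$, and this tensor determines $M'$ and $N'$.

If $\pi$ is trivial on $N/2N$, the list has $3+3+9=15$ members. This is the number of all Lagrangians in $\Lambda/2\Lambda$. Otherwise it has $3+1+3=7$ members. In that case $\nu=1+\pi$ has square zero and rank two on $\Lambda/2\Lambda$. A $\pi$-stable plane is either $\ker\nu$, or is spanned by $x$ and $x\nu$ for one of the $12$ vectors $x\notin\ker\nu$. Each plane of the second kind arises from two such vectors. So there are at most $7$ neighbors contained in $\Lambda$, and the first list is complete.

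Put $\Delta=\Delta(M,M';N,N')$. The three lattices in the second list have level $n+2$. They lie in $2M\otimes N+M'\otimes N'\subset\Delta$, so they are neighbors of $\Delta$. Consider the function
$$
x\longmapsto2^{-n-1}(x,x)\bmod2
$$
on $\Delta/2\Delta$. It is linear because $\Tr(R)=2\BZ$. It is non-zero because $\Nrd(e_2)$ has valuation $n$. By \eqref{eq:psi} it vanishes on every $\pi$-stable Lagrangian. A hyperplane contains exactly three Lagrangians, so the second list is complete. The numbers of neighbors also show that $\Delta$ is not pure.

The set of pure and diagonal lattices is thus closed under passing to neighbors. By Lemma \ref{lem:chain}, it contains all modular lattices.
\end{proof}

\subsection{The structure of the graph}
A {\em square} is a pair consisting of an edge of $\CX$ and an edge of $\CV$.

\begin{theorem}\label{th:structure}
The isotropic part of $\CG$ has the following description.
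\begin{enumerate}
\item[(i)] There is one pure vertex $(x,N)$ for each vertex $x$ of $\CX$ and each vertex $N$ of $\CV$. These vertices span the Cartesian product of $\CX$ and $\CV$.
\item[(ii)] Each square, with ends $x,x'$ and $N,N'$, contributes two diagonal vertices $\Delta,\Delta'$, which may coincide. The neighbors of $\Delta$ are $(x,N)$, $(x',N')$ and $\Delta'$. The neighbors of $\Delta'$ are $(x',N)$, $(x,N')$ and $\Delta$.
\item[(iii)] Distinct squares contribute distinct vertices, and there are no other vertices.
\end{enumerate}
In particular, the isotropic part has $h'$ components.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:odd} and Prop.~\ref{p:local}, a modular lattice in $V$ has one of two forms. It is a product $IN$ of a right $\CO$-ideal and a fractional $R$-ideal, or it is a lattice $\Delta(I,I';N,N')$, obtained from $IN$ by passing to a diagonal neighbor at $2$.

In the first case the lattice determines $(I,N)$ up to $(Ic,c^{-1}N)$, with $c\in\BQ^\times\pi^\BZ$. In the second case it determines the pair of chains up to the same ambiguity, since its two pure neighbors determine the chains at $2$. Conversely, a diagonal lattice depends only on the two pure lattices used to define it. So a pair of chains gives two diagonal lattices up to powers of $2$, namely $\Delta(I,I';N,N')$ and $\Delta(I',2I;N,N')$.

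By \eqref{eq:sim}, similitudes act by $(I,N)\mapsto(bI,Na)$, with $b$ and $a$ independent. Passing to the quotient gives the asserted vertices, and Prop.~\ref{p:local} gives the edges. Since $\CX$ is connected, the components correspond to those of $\CV$.
\end{proof}

\section{The Richelot graph: the anisotropic case}\label{s:aniso}

In this section $p\not\equiv7\bmod8$ and $B$ has discriminant $2$.

\subsection{The lattices at $2$}
Put $\Lambda_n=\{x\in V_2\mid v_2((x,x))\geq n\}$. These are the powers of the maximal ideal of $\CO_2$, with $\Lambda_1=\CO_2$. Each $\Lambda_n/\Lambda_{n+1}$ has order four.

\begin{proposition}\label{p:local aniso}
The lattices of level $n$ in $V_2$ are the three lattices strictly between $\Lambda_{n+1}$ and $\Lambda_n$. Any two lattices of consecutive levels are neighbors.
\end{proposition}

\begin{proof}
After left multiplication by an element of $B_2^\times$ we may assume that $n=0$. The different of $\CO_2$ is its maximal ideal, so $\Lambda_0^\vee=\Lambda_1$. A lattice of level zero lies in $\Lambda_0$. By duality it contains $\Lambda_1$, and both inclusions are strict.

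Conversely, $\psi$ makes $\Lambda_0/\Lambda_1$ a symplectic plane over $\BF_2$, so the three intermediate lattices are self-dual. They are stable under $\pi$, because $\pi^2=-p$ forces $\pi=1$ in the residue field $\BF_4$. The second assertion follows from the first.
\end{proof}

\subsection{Connected components}
Recall that $t$ is the number of conjugacy classes of Eichler orders of level $p$ in $B$.

\begin{theorem}\label{th:aniso}
The anisotropic components of $\CG$ correspond bijectively to the pairs consisting of a conjugacy class of Eichler orders of level $p$ in $B$ and an element of $\Pic R[1/2]$. Each of them is a quotient of $K_{3,3}$. Consequently $\CG$ has $h'(1+t)$ components.
\end{theorem}

\begin{proof}
By Prop.~\ref{p:local aniso}, every modular $R[1/2]$-lattice in $V$ comes from a modular $R$-lattice. By Prop.~\ref{p:comp}, the components therefore correspond to the modular $R[1/2]$-lattices up to similitude. By Lemma \ref{lem:odd} and \eqref{eq:sim}, the class of $IN$ is given by the conjugacy class of the left order of $I$ and the ideal class of $N$. Here we use that the two-sided ideals of $\CO[1/2]$ are generated by the elements of $\BQ^\times\pi^\BZ$. The left order extends uniquely to an Eichler order over $\BZ$, since $B_2$ has a unique maximal order.

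Modulo powers of $2$, the lattices of Prop.~\ref{p:local aniso} form the graph $K_{3,3}$. This gives the second assertion. The last one follows on adding the components of Theorem \ref{th:structure}.
\end{proof}

\begin{remark}
The number $t$ is classical. The four two-sided ideals of $\CO$ of norms $1,2,p,2p$ act on the right ideal classes, and the orbits correspond to the conjugacy classes of orders. By Eichler's formulas for class numbers and optimal embeddings \cite[Ch.~30]{V}, the numbers of fixed points are respectively
$$
\tfrac{p+1}{12}+\tfrac14\bigl(1+\leg{-1}{p}\bigr)+\tfrac23\bigl(1+\leg{-3}{p}\bigr),\qquad
1+\tfrac12\leg{-1}{p}+\tfrac12\leg{-2}{p},\qquad \tfrac{\epsilon h}{2},\qquad \tfrac{h(-8p)}{2}.
$$
Here $h(-8p)$ is the class number of $\BQ(\sqrt{-2p})$. We put $\epsilon=2$ if $p\equiv3\bmod8$, and $\epsilon=1$ for all other $p$. Taking the average, we find
\begin{equation}\label{eq:t}
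t=\tfrac{p+1}{48}+\tfrac3{16}\bigl(1+\leg{-1}{p}\bigr)+\tfrac18\bigl(1+\leg{-2}{p}\bigr)+\tfrac16\bigl(1+\leg{-3}{p}\bigr)+\tfrac{\epsilon h+h(-8p)}{8}.
\end{equation}
Thus $\Pic R[1/2]$ acts freely on $\pi_0(\CG)$, but with more than $p/48$ orbits.
\end{remark}

\section{The subgraph of Jacobians}\label{s:jac}

In this section we prove \eqref{eq:main}. We use Weil's theorem in the form of \cite[Thm.~3.1]{GGR}. A principally polarized abelian surface over $\BF_p$ is the Jacobian of a curve of genus two over $\BF_p$, a product of two elliptic curves over $\BF_p$, or the Weil restriction of an elliptic curve over $\BF_{p^2}$, each with its natural polarization. A Jacobian is geometrically indecomposable as a polarized variety, so it is of neither of the other two kinds.

\subsection{Weil restrictions and products}

\begin{lemma}\label{lem:weil}
The Weil restrictions in $\CG$ are the pure isotropic vertices $(x,R)$, for all vertices $x$ of $\CX$.
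\end{lemma}

\begin{proof}
The Weil restriction of $E$ lies in $\CA_2$ if and only if the Frobenius of $E$ over $\BF_{p^2}$ is $-p$. Every supersingular curve has such a model. By adjunction, the lattice of the Weil restriction is $\Hom(E_{0,\BF_{p^2}},E)$. Over $\BF_{p^2}$, an element $f$ of this lattice is the map $(f,f^{(p)}):E_0\to E\times E^{(p)}$, so $(f,f)=2\deg f$. By Deuring's correspondence, these lattices are exactly the right ideals $I$ of $\CO$, with the form $2\Nrd/\Nrd(I)$.
\end{proof}

For the moment let $B$ be either of the two algebras. A lattice $L$ corresponds to a product if and only if it is an orthogonal sum of two lattices of rank one. This means that $(1+s)/2\in\End(L)$ for a self-adjoint involution $s\neq\pm1$ of $V$. The self-adjoint elements of trace zero in $B\otimes K$ are the $j\otimes\pi^{-1}$ with $\Trd(j)=0$. Hence the involutions in question are
$$
s_j:x\longmapsto jx\pi^{-1},\qquad j\in B,\quad j^2=-p.
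$$
From now on $j$ denotes such an element. We say that $j$ {\em splits} $L$ if $(1+s_j)/2\in\End(L)$.

Write $L[1/2]=IN$. At the odd primes, the condition says that $j$ lies in the left order of $I$. For $\ell\neq p$ this follows from \eqref{eq:tensor}. At $p$ the condition reads $jI_p=I_p\pi$, so it says that $j$ generates the radical of the left order. This holds for every element of that order with square $-p$. It remains to examine the prime $2$.

\begin{lemma}\label{lem:split}
Assume that $B$ has discriminant $p$.
\begin{enumerate}
\item[(i)] The element $j$ splits $M\otimes N$ if and only if $j$ preserves $M$ and is trivial on $M/2M$, and $\pi$ is trivial on $N/2N$.
\item[(ii)] It splits $\Delta(M,M';N,N')$ if and only if it preserves $M$ and $M'$, and
\begin{align*}
j\text{ is trivial on }M/2M&\iff\pi\text{ is trivial on }N/2N,\\
j\text{ is trivial on }M'/2M'&\iff\pi\text{ is trivial on }N'/2N'.
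\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
The condition is that $s=j\otimes\pi=-ps_j$ preserve the lattice and be trivial modulo $2$. A tensor product of two invertible matrices over $\BF_2$ is the identity only if both are. This proves (i).

If $j$ splits $\Delta=\Delta(M,M';N,N')$, then $s$ preserves all lattices between $2\Delta$ and $\Delta$. Among them are $2M\otimes N$ and $M'\otimes N'$, so $j$ preserves $M$ and $M'$. Assume now that it does. In the bases \eqref{eq:bases}, we have
$$
j=\begin{pmatrix}a&b\\2c&-a\end{pmatrix},\qquad \pi=\begin{pmatrix}a'&b'\\2c'&-a'\end{pmatrix},
$$
where all six letters are in $\BZ_2$, and $a,a'$ are odd. In the basis \eqref{eq:e}, we compute modulo $2\Delta$:
\begin{align*}
se_1&\equiv e_1+(c+c')e_3,\\
se_2&\equiv e_2+(b+b')e_1+(bc'+b'c)e_3+(c+c')e_4,\\
se_3&\equiv e_3,\\
se_4&\equiv e_4+(b+b')e_3.
\end{align*}
Thus $s$ is trivial modulo $2$ if and only if $b\equiv b'$ and $c\equiv c'\bmod2$. Now $j$ is trivial on $M/2M$ if and only if $b$ is even, and on $M'/2M'$ if and only if $c$ is even. The same holds for $\pi$, and (ii) follows.
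\end{proof}

\subsection{Orders containing $\sqrt{-p}$}

\begin{lemma}\label{lem:roots}
Let $\CO'$ be an Eichler order of reduced discriminant $p$ or $2p$ in $B$. If $j,j'\in\CO'$ have square $-p$, then $j'=ju$ for a unit $u$ of $\CO'$ such that $u-\ov u$ anticommutes with $j$. If both are congruent to $1$ modulo $2\CO'$, then $j'=\pm j$.
\end{lemma}

\begin{proof}
Both elements generate the two-sided ideal of norm $p$, so $u=j^{-1}j'$ is a unit. The relations $\Trd(j)=\Trd(ju)=0$ say that $j$ is orthogonal to $1$ and $u$. Hence it anticommutes with $u-\ov u$. In the last case $u\equiv1\bmod2\CO'$. So $\Nrd(u-1)=2-\Trd(u)$ is divisible by $4$, and $u=\pm1$ since $B$ is definite.
\end{proof}

\begin{lemma}\label{lem:count}
Assume that $p\equiv3\bmod4$. In each of the following families, exactly $(h+1)/2$ conjugacy classes of orders contain a copy of $O_K$:
\begin{enumerate}
\item[(a)] the maximal orders in the algebra of discriminant $p$;
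\item[(b)] the Eichler orders of level $2$ in that algebra, if $p\equiv7\bmod8$;
\item[(c)] the Eichler orders of level $p$ in the algebra of discriminant $2$, if $p\equiv3\bmod8$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the Skolem--Noether theorem, it suffices to consider the orders containing the fixed subring $O_K\subset B$. At $p$, and at $2$ in case (c), there is only one local choice. At any other prime $\ell$, the order is the stabilizer of a fractional ideal of $K_\ell$ in $\BQ_\ell^2\simeq K_\ell$, or, for $\ell=2$ in case (b), of a pair $\fka,\fka\fkp$. Hence the fractional ideals of $O_K$ modulo $\BQ^\times\pi^\BZ$ act simply transitively on these orders. Their $K^\times$-conjugacy classes form a torsor under $\Cl$.

By Lemma \ref{lem:roots}, such an order contains only one copy of $O_K$. So an element conjugating one of them to another normalizes $K$. The non-trivial coset of $K^\times$ in its normalizer acts on the torsor by an involution that inverts the action of $\Cl$. As $h$ is odd, this involution has exactly one fixed point.
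\end{proof}

Let $B$ have discriminant $p$. Call a vertex of $\CX$ {\em upper} if its maximal order contains some $(1+j)/2$, and {\em lower} otherwise. Call an edge of $\CX$ {\em horizontal} if its Eichler order contains some $(1+j)/2$. Upper vertices exist only if $p\equiv3\bmod4$. Horizontal edges exist only if $p\equiv7\bmod8$, since $O_K$ must then also have an ideal of index two.

\begin{lemma}\label{lem:X}
The graph $\CX$ has a lower vertex unless $p=7$. If $p\equiv7\bmod8$, exactly one edge of $\CX$ has two upper ends and is not horizontal.
\end{lemma}

\begin{proof}
For the first assertion we may assume that $p\equiv3\bmod4$. The number of supersingular invariants in $\BF_p$ is $2h$ if $p\equiv3\bmod8$, and $h$ if $p\equiv7\bmod8$, cf.\ \cite{DG}. They give distinct vertices of $\CX$. This number exceeds the number $(h+1)/2$ of upper vertices unless $p=7$.

Let $\CO_1,\CO_2$ be the maximal orders at the ends of an edge as in the second assertion; here the subscripts are labels. Choose $j_i\in1+2\CO_i$ with square $-p$. Then $j_1\neq\pm j_2$, and both lie in $\CO_1\cap\CO_2$. By Lemma \ref{lem:roots}, we have $j_2=j_1u$ for a unit $u\neq\pm1$ of $\CO_1\cap\CO_2$. An Eichler order of level $2$ contains no primitive cube root of unity. So $u^2=-1$, and $u$ anticommutes with $j_1$. Such a pair $(u,j_1)$ exists in $B\simeq(-1,-p)_\BQ$ and is unique up to conjugation. The order generated by $u$ and $(1+j_i)/2$ has reduced discriminant $p$, so it equals $\CO_i$. This proves uniqueness.

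Conversely, the two orders defined by these generators are conjugate under $1+u$, which lies in both and has norm $2$. They therefore define an edge. It is not horizontal, by the last assertion of Lemma \ref{lem:roots}.
\end{proof}

\subsection{Connected components}

\begin{proposition}\label{p:jac iso}
If $p\neq7$, exactly $h'$ components of $\CG^\Jac$ contain a pure vertex, one over each component of $\CV$. If $p=7$, there are none. There are further isotropic components only if $p\equiv7\bmod8$. In that case their number is $(3h+1)/2$, and each has at most two vertices.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:weil} and \ref{lem:split}, a pure vertex $(x,N)$ fails to be a Jacobian if and only if
\begin{equation}\label{eq:nonjac}
N\simeq R,\quad\text{or}\quad x\text{ and }N\text{ are both upper}.
\end{equation}
For $p=7$ this covers all pure vertices, because $\CX$ has a single vertex, which is upper, and the vertices of $\CV$ are $R$ and $O_K$.

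Suppose that $p\neq7$. Let $\CC$ be a component of $\CV$, with the vertex $R$ removed if it occurs there. By \S\ref{ss:ell}, the graph $\CC$ is connected and contains a lower vertex $N_0$. By Lemma \ref{lem:X}, there is a lower vertex $x_0$ of $\CX$. The connected subgraphs
$$
\CX\times\{N\}\quad(N\in\CC\text{ lower}),\qquad \{x\}\times\CC\quad(x\text{ lower})
$$
consist of Jacobians, and they contain all pure Jacobians over $\CC$. Each subgraph of the first kind meets $\{x_0\}\times\CC$, and each of the second kind meets $\CX\times\{N_0\}$. Their union is therefore connected. This proves the first two assertions.

Now let $p$ be arbitrary. Let $\Delta$ be a diagonal vertex that is a Jacobian, and suppose that neither of its pure neighbors $(x,N)$ and $(x',N')$ is one. If $p\equiv1\bmod4$, this contradicts \eqref{eq:nonjac}, since $N$ and $N'$ are distinct and lower. So $p\equiv3\bmod4$, and one of $N,N'$ is upper, say $N$. Then $x$ is upper by \eqref{eq:nonjac}. Choose $j$ such that $(1+j)/2$ lies in the order of $x$. It is trivial on $M/2M$, so it preserves $M'$. But it does not split $\Delta$. Lemma \ref{lem:split}(ii), the uniqueness of $\pm j$, and \eqref{eq:nonjac} leave two possibilities:
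\begin{enumerate}
\item[(A)] $N'$ and $x'$ are upper, and the edge of $\CX$ is not horizontal;
\item[(B)] $N'\simeq R$, and the edge of $\CX$ is horizontal.
\end{enumerate}
Both require $p\equiv7\bmod8$.

Conversely, consider a square of type (A) or (B). None of its four pure vertices is a Jacobian, by \eqref{eq:nonjac}. Its diagonal vertices are not Weil restrictions, by Lemma \ref{lem:weil}. Nor are they products. Indeed, in case (A) a splitting element would make the edge of $\CX$ horizontal. In case (B) it would be trivial modulo $2$ at exactly one end of a horizontal edge, contrary to Lemma \ref{lem:roots}. Hence the diagonal vertices of this square form one component of $\CG^\Jac$.

By Theorem \ref{th:structure}, distinct squares give distinct components. There are $h$ squares of type (A), by Lemma \ref{lem:X} and \S\ref{ss:ell}. There are $(h+1)/2$ squares of type (B), by Lemma \ref{lem:count}(b). The total is $(3h+1)/2$.
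\end{proof}

\begin{proposition}\label{p:jac aniso}
Consider an anisotropic component of $\CG$, with Eichler order $\CO'$. If $p\equiv3\bmod8$ and $\CO'$ contains a copy of $O_K$, the component contains no Jacobian. In all other cases its Jacobians form a non-empty connected subgraph.
\end{proposition}

\begin{proof}
The component contains no Weil restriction. By the condition at odd primes and the maximality of $\CO'$ at $2$, an element $j$ splitting one of its lattices lies in $\CO'$. Conversely, let $j\in\CO'$, and write $V_2=V^+\perp V^-$ for the eigenspaces of $s_j$. The lattices of level $n$ split by $j$ are the sums of lattices of level $n$ in $V^+$ and $V^-$. We count them with Lemma \ref{lem:line}.

Let $p\equiv3\bmod8$. Since $V_2$ is anisotropic, the valuations of the values on $V^+$ and on $V^-$ have opposite parity. So $j$ splits three lattices of each level, that is, all of them. Also $j\in\CO'$ implies $(1+j)/2\in\CO'$, since the maximal order at $2$ contains all integral elements. Thus the component consists of products if $\CO'$ contains a copy of $O_K$, and of Jacobians otherwise.

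Let $p\equiv1\bmod4$. Then each pair $\pm j$ splits one of the three lattices of each level. We claim that $\CO'$ contains at most two such pairs. The order of $\CO'^\times$ divides $24$, so it is prime to $p$. Reduction modulo the radical at $p$ therefore embeds $\CO'^\times$ in $(\BF_p^\times)^2$. Thus $\CO'^\times$ is abelian, and so cyclic of order $2$, $4$ or $6$. In the last case a unit $u\neq\pm1$ as in Lemma \ref{lem:roots} would give $B\simeq(-3,-p)_\BQ$, which is split at $2$. The claim follows. So at each level at least one lattice gives a Jacobian. Lattices of consecutive levels are neighbors, and hence these Jacobians form a connected subgraph.
\end{proof}

\begin{theorem}\label{th:jac}
For $p\geq5$ and $p\neq7$, the number of connected components of $\CG^\Jac$ is given by \eqref{eq:main}. For $p=7$ it is two.
\end{theorem}

\begin{proof}
The isotropic components are counted in Prop.~\ref{p:jac iso}. By Theorem \ref{th:aniso}, Prop.~\ref{p:jac aniso} and Lemma \ref{lem:count}(c), the number of anisotropic components is $h't$ if $p\equiv1\bmod4$, and $h'(t-\frac{h+1}2)$ if $p\equiv3\bmod8$.
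\end{proof}

\begin{example}
For the first few primes the formulas give the following values.
$$
\begin{array}{c|ccccccc}
p&5&7&11&13&17&19&23\\ \hline
h&2&1&1&2&4&1&3\\
h'&1&1&1&1&2&1&1\\
t&1&-&1&2&2&2&-\\
\#\pi_0(\CG)&2&1&2&3&6&3&1\\
\#\pi_0(\CG^\Jac)&2&2&1&3&6&2&6
\end{array}
$$
\end{example}

\section{Other degrees and higher dimensions}\label{s:other}

In this section we allow isogenies of odd degree. We first consider all principally polarized varieties, and then return to the Jacobians.

\subsection{The determinant}
Let $C_S\subset\Cl$ be the subgroup generated by the primes above $S$, and let $C_S^2$ be its subgroup of squares. Recall that $\epsilon=2$ if $p\equiv3\bmod8$, and $\epsilon=1$ otherwise.

\begin{theorem}\label{th:general}
Assume that $g\geq3$, or that $g=2$ and $S\neq\{2\}$. Then
$$
\#\pi_0(\CG_{g,S})=\begin{cases}[\Cl:C_S],&g\text{ odd},\\ \epsilon\,[\Cl:C_S^2],&g\text{ even}.\end{cases}
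$$
\end{theorem}

\begin{proof}
The first step is the standard application of strong approximation, cf.\ \cite{Sh,Sc}. Let $L\subset V$ and $L'\subset V'$ be positive definite unimodular $R[1/S]$-lattices of rank $g$, with $L$ coming from $\CA_g$. We claim that they are isometric if $\wedge^gL$ and $\wedge^gL'$ are.

The spaces have the same dimension, signature and determinant. By Landherr's theorem we may assume that $V=V'$. The determinant maps ${\rm U}(V)$ onto the elements of norm one in $K$, so we may also assume that $\wedge^gL=\wedge^gL'$. For $\ell\notin S$, we have $L'_\ell=\gamma_\ell L_\ell$ with $\gamma_\ell\in {\rm U}(V_\ell)$ by \cite{J}, and $\det\gamma_\ell$ is a unit. Since $L_\ell$ has an orthogonal basis, we can take $\gamma_\ell\in {\rm SU}(V_\ell)$, with $\gamma_\ell=1$ for almost all $\ell$. The simply connected group ${\rm SU}(V)$ is non-compact at $2$ if $g\geq3$, and at every odd prime of $S$ if $g=2$. So its rational points are dense in its adelic points away from $S$ and $\infty$ \cite[Thm.~7.12]{PR}. The claim follows.

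Let $\CP_S$ be the group of isometry classes of positive definite unimodular $R[1/S]$-lattices of rank one. Let $U_S$ be the group of positive units of $\BZ[1/S]$. The homomorphism
$$
\Cl\times U_S\longrightarrow\CP_S,\qquad([\fka],u)\longmapsto\bigl(\fka[1/S],\ u\,\ov xy/\Nm\fka\bigr)
$$
is surjective. Its kernel $H$ consists of the pairs $([\fka],\Nm\fka)$ with $\fka$ supported above $S$. In particular $H$ contains $U_S^2$. By Prop.~\ref{p:comp} and the claim, the determinant embeds $\pi_0(\CG_{g,S})$ in the quotient of $\CP_S$ by the image of $U_S^g$.

The determinant factors through $\CP_{\{2\}}$. By Lemma \ref{lem:line}, every element of $\CP_{\{2\}}$ comes from an elliptic curve $E$, and so from $E_0^{g-1}\times E$. Thus $\pi_0(\CG_{g,S})$ is identified with the image of $\Cl\times2^\BZ$ in the quotient.

If $g$ is odd, the quotient is $\Cl/C_S$, and the result follows. If $g$ is even, the quotient is $\CP_S$ itself. The group $H\cap(\Cl\times2^\BZ)$ is generated by the pairs $([\fkl]^2,1)$, for $\fkl$ above an odd split prime of $S$, and the pairs $([\fkp],\Nm\fkp)$, for $\fkp$ above $2$. Hence the image of $\Cl\times2^\BZ$ is $\Cl/C_S^2\times\BZ/2\BZ$ if $2$ is inert, and $\Cl/C_S^2$ otherwise.
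\end{proof}

In particular, for $g=2$ and large $S$ there is one component if $p\equiv7\bmod8$. For the other primes there are two, formed by the isotropic and the anisotropic vertices.

\subsection{Dang's question}

\begin{theorem}\label{th:question}
Let $p\geq5$. Add to $\CG^\Jac$ the $\BF_p$-rational $(\ell,\ell)$-isogenies between its vertices, for all odd primes $\ell\neq p$. The resulting graph is connected if and only if $p=11$, or $p\equiv7\bmod8$ and $p>7$.
\end{theorem}

\begin{proof}
Suppose first that $p\not\equiv7\bmod8$. There are isotropic Jacobians by Prop.~\ref{p:jac iso}, so the graph is disconnected as soon as there is an anisotropic Jacobian. For $p\equiv1\bmod4$ there is one, by Prop.~\ref{p:jac aniso}. For $p=11$ the graph $\CG^\Jac$ is already connected. For $p\equiv3\bmod8$ and $p\geq19$ we must show that $t>(h+1)/2$. Since $h(-8p)\geq2$, formula \eqref{eq:t} gives
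$$
t-\frac{h+1}{2}\geq\frac{p+1-12h}{48}.
$$
A reduced binary form $(a,b,c)$ of discriminant $-p$ has $a\leq\sqrt{p/3}$, and $a$ is odd because $2$ is inert. If $a$ has $r$ distinct prime factors, there are at most $2^r$ choices for $b$, and $2^r\leq a/2$ when $a\geq5$. Let $A$ be the largest odd integer not exceeding $\sqrt{p/3}$. If $A=1$, then $h=1$. If $A=3$, then $h\leq3$ and $p\geq43$. If $A\geq5$, then
$$
h\leq1+\frac{(A+1)^2}{8}\leq\frac{A^2}{4}\leq\frac p{12}.
$$
In each case $12h<p+1$, as required.

For $p=7$ the two components have the types (A) and (B) from the proof of Prop.~\ref{p:jac iso}. In type (A) both pure neighbors of the $2$-adic lattice are stable under $O_K$, and in type (B) only one is. An isogeny of odd degree induces a similitude of the $2$-adic lattices. So it cannot join the two components.

Finally let $p\equiv7\bmod8$ and $p>7$. Fix a lower vertex $y$ of $\CX$. For every upper $N$ the vertex $(y,N)$ is a Jacobian. If $\fkl$ lies above an odd split prime $\ell$, there is an $\ell$-isogeny from $(y,N\fkl)$ to $(y,N)$. Every ideal class contains such an $\fkl$. Hence the $h'$ components containing pure vertices become connected to one another.

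Any remaining component contains a vertex $\Delta=\Delta(I,I';N,N')$ with $N$ upper. Let $J$ be a right ideal representing $y$, and let $J\supsetneq J'\supsetneq2J$ be any edge at $J$. By Lemmas \ref{lem:weil} and \ref{lem:split}(ii), the vertex $\Delta_1=\Delta(J,J';N,N')$ is a Jacobian. It is adjacent to $(y,N)$. On the lattice
$$
\{b\in B\mid bJ\subset I,\ bJ'\subset I'\},
$$
consider the positive definite integral quadratic form $\Nrd(b)\Nrd(J)/\Nrd(I)$. It is primitive, because at every prime some element maps $(J,J')$ onto $(I,I')$. So it takes coprime values on two independent vectors, and these span a primitive binary form. By Weber's theorem \cite[Thm.~9.12]{C}, such a form represents infinitely many primes. Choose $b$ whose value is a prime $\ell\nmid2p$. Then $b$ maps $(J,J')$ onto $(I,I')$ at $2$, so $b\Delta_1\subset\Delta$. This inclusion is an $\ell$-isogeny from $\Delta_1$ to $\Delta$, which completes the proof.
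\end{proof}

\end{document}
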